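# Bounds on vacuum decay in Froggatt-Nielsen models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bound the decay of the electroweak vacuum in Froggatt-Nielsen (FN) models from both sides. From a model with one light quark, Giese and Konstandin concluded that the instability below the messenger scale is no worse than in the Standard Model (SM). We allow arbitrary charges, flavors and couplings of weak-singlet messengers, and bound their one-loop potential on the whole Higgs-flavon plane. This gives an explicit lower bound on the tunneling action along every path below a given field value. It also identifies an exception: a light flavon is destabilized by a cubic coupling that the messengers induce. In the model of Giese and Konstandin without scalar mixing, the critical flavon mass lies between $0.8\times10^{-4}$ and $1.6\times10^{-4}$ times the flavon VEV. One of their benchmark points falls below this range and has a bounce action smaller than 21.

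## 1 Introduction

The SM does not explain why its Yukawa couplings are so different in size. In the FN mechanism [1], they are powers of a ratio $\epsilon=w/M$. Here $w$ is the vacuum expectation value (VEV) of a flavon field and $M$ is the mass scale of a set of vector-like messenger fermions.

The Yukawa couplings then depend on a dynamical field, which can be useful in cosmology [2]. It also raises a question of stability, because additional large Yukawa couplings drive the Higgs quartic negative [3]. Giese and Konstandin [4] studied this in a model where two messengers generate the bottom mass. They evaluated the renormalization-group (RG) improved potential at benchmark points, and concluded that below $M$ the instability is generally no more severe than in the SM.

Related work treats single field directions. Ringe [5] built complete messenger sectors for the quarks and found that the flavon direction can become unstable near $M$. The Higgs direction has been studied for vector-like fermions in general [6], for clockwork models [7], and recently for flavor chains at the TeV scale [8]. To our knowledge, there is no lifetime bound that covers general messenger sectors and general paths in field space.

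We derive such a bound here. It depends only on the number of messengers, their smallest mass, norms of their couplings and the low-energy scalar potential. We also find that the messengers always lower the Higgs potential at the physical flavon VEV, by an amount that we control. For uniform chains, the bound can be made independent of the chain length. This allows us to establish a long lifetime when all light charged fermions obtain their masses from chains.

We then prove an upper bound on the action. It shows that the conclusion of [4] requires a minimal flavon mass, which flavor constraints do not guarantee. For a very light flavon the two bounds agree within a factor of two.

As in [4], we treat the messengers at one loop, use canonical kinetic terms and treat tunneling semiclassically. The inequalities are exact in this framework. We make no claim about additional decay channels at field values far above $M$, which depend on further heavy states.

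## 2 The Froggatt-Nielsen model

We consider a global $U(1)_{FN}$ with integer charges and a flavon $S$ of unit charge. The potential depends on $h=\sqrt2|H|$ and $s=\sqrt2|S|$. We neglect the electroweak VEV and write

$$
x=s^2,\qquad \xi=s^2-w^2,\qquad \sigma=s-w,\qquad \kappa=\frac1{16\pi^2}.
$$

The tree-level potential is

$$
V_0=\tfrac14\left(\lambda_hh^4+\lambda_mh^2\xi+\lambda_s\xi^2\right), \tag{1}
$$

and the flavon mass is $m_\sigma^2=2\lambda_sw^2$.

The fermions split into sectors that do not mix. A sector has $N_c$ colors, $d$ light flavors and $n$ weak-singlet messengers. Its most general renormalizable Dirac mass matrix is

$$
\mathcal M=\frac1{\sqrt2}\begin{pmatrix}hY\\ B(s)\end{pmatrix},\qquad B(s)=B_0+sB_1 . \tag{2}
$$

The $d\times(n+d)$ matrix $Y$ couples the left-handed doublets to the right-handed fields. The $n\times(n+d)$ matrices $B_0$ and $B_1$ contain the vector-like masses and the couplings to $S$ and $S^*$. All entries allowed by the symmetry are arbitrary complex numbers.

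The models of [4, 5] have this form, and so do models with only doublet messengers, after transposition. Sums over sectors are understood in all contributions to the potential.

We use two consequences of the symmetry. First, $B_0$ preserves the parity of the FN charge while $B_1$ reverses it. Second, each row of $Y$ involves fields of a single parity. A sector enters our bounds through $n$, $N_c$ and

$$
Y_s=\|B_1\|,\qquad Y_h=\|Y\|,\qquad T=\operatorname{tr}YY^\dagger,\qquad BB^\dagger\ge m^2>0\ \text{ at } s=0\text{ and }s=w . \tag{3}
$$

Norms are operator norms. The last condition says that the messengers are at least as heavy as $m/\sqrt2$ at these two points.

Let $\Pi_0$ project onto the kernel of $B(w)$, which contains the light right-handed fermions. The SM Yukawa matrix $y$ obeys $yy^\dagger=Y\Pi_0Y^\dagger$. We denote by $y_0$ any upper bound on $\|y\|$.

With $u=2p^2$, the fermionic Coleman-Weinberg potential [9] is, up to counterterms,

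$$
V_F=\mathcal I\left[\log\det(u+B^\dagger B+h^2Y^\dagger Y)\right],\qquad \mathcal I[F]\equiv-\frac{\kappa N_c}{2}\int_0^\infty du\,u\,F . \tag{4}
$$

The determinant factorizes as $u^d\,Z\,\det(1+h^2k_s/u)$, where

$$
Z=\det(u+BB^\dagger),\qquad k_s=YP(s)Y^\dagger,\qquad P(s)=\frac{u}{u+B^\dagger B}. \tag{5}
$$

The $d\times d$ matrix $k_s$ is the square of a momentum-dependent Yukawa coupling, similar to the form factors of composite Higgs models [10]. By charge parity, $Z$ and $\operatorname{tr}k_s$ are even in $s$, so we treat them as functions of $x$.

Since $P(w)$ equals one on the kernel of $B(w)$ and is at most $u/(u+m^2)$ on its complement,

$$
yy^\dagger\ \le\ k_w\ \le\ yy^\dagger+\frac{u}{u+m^2}\,YY^\dagger . \tag{6}
$$

## 3 Effective potential and vacuum decay

We first separate the part of the potential that belongs to the renormalizable low-energy theory. We then bound the remainder without expanding in the fields, and convert the result into bounds on the tunneling action.

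### 3.1 Matching

Define

$$
\phi(a)=a-\log(1+a),\qquad \psi(a)=\tfrac12a^2-\phi(a).
$$

Both functions are increasing and convex for $a\ge0$. Let $\mathcal T_j$ denote the Taylor polynomial of degree $j$ in $x$ around $w^2$, and set

$$
\begin{aligned}
R_s&=\mathcal I\left[(1-\mathcal T_2)\log Z\right],\\
R_m&=\mathcal I\left[(h^2/u)\,(1-\mathcal T_1)\operatorname{tr}k_s\right],\\
R_\times&=\mathcal I\left[\operatorname{tr}\phi(h^2k_w/u)-\operatorname{tr}\phi(h^2k_s/u)\right],\\
R_h&=\mathcal I\left[\operatorname{tr}\psi(h^2k_w/u)-\operatorname{tr}\psi(h^2yy^\dagger/u)\right].
\end{aligned} \tag{7}
$$

All four integrals converge. Subtracting them and the SM fermion loop $\mathcal I[\operatorname{tr}\log(1+h^2yy^\dagger/u)]$ from $V_F$ leaves, up to a constant,

$$
\mathcal I\left[\mathcal T_2\log Z+\frac{h^2}{u}\left(\mathcal T_1\operatorname{tr}k_s-\operatorname{tr}yy^\dagger\right)-\frac{h^4}{2u^2}\operatorname{tr}\left(k_w^2-(yy^\dagger)^2\right)\right].
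$$

This is a quadratic polynomial in $h^2$ and $\xi$, and it is infrared finite by (6). It is therefore absorbed into the renormalizable parameters, and

$$
V=V_{\rm ren}+R_s+R_m+R_\times+R_h . \tag{8}
$$

Here $V_{\rm ren}$ is the effective potential of the SM with an additional singlet, normalized to zero in the vacuum. Writing it in terms of the matched parameters accounts for the resummation of scalar self-energies described in [4]. It may be RG improved in the usual way, while the remainders are evaluated with couplings at the messenger scale.

In the square $\mathcal D=\{0\le h,s\le\Lambda\}$, with $\Lambda>w$, we characterize $V_{\rm ren}$ by two numbers $\tilde\lambda_s>0$ and $\lambda_0\ge0$ such that

$$
V_{\rm ren}\ \ge\ \tfrac14\tilde\lambda_s\,\xi^2-\tfrac14\lambda_0\,h^4 . \tag{9}
$$

Without mixing, $V_{\rm ren}=\lambda_s\xi^2/4+V_{\rm SM}(h)$, where we drop flavon self-loops of relative order $\kappa\lambda_s$. Then $\tilde\lambda_s=\lambda_s$, and $\lambda_0$ measures the SM instability. For central SM parameters, $\lambda_0\le0.01$ as long as $\Lambda\lesssim10^{11}$ GeV [11].

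With mixing, completing the square in (1) gives

$$
\tilde\lambda_s=(1-t)\lambda_s,\qquad \lambda_0=\max\left(0,\ \frac{\lambda_m^2}{4t\lambda_s}-\lambda_h\right)
$$

for any $0<t<1$. If the couplings run, their least favorable effective values in $\mathcal D$ are used.

### 3.2 Bounds on the messenger contribution

Let $L=\max\{0,\log[m^2/(y_0^2h^2)]\}$. For every model of the form (2)–(3) and for all $h,s\ge0$,

$$
R_s\ge-A\,|\xi|^3,\qquad A=\frac{3\,\kappa N_c\,n\,Y_s^6}{16\,m^2}, \tag{10}
$$

$$
R_m\ge-A'\,h^2\xi^2,\qquad A'=\frac{\kappa N_cT\,Y_s^4}{m^2}, \tag{11}
$$

$$
R_\times\ge-\kappa N_cT\,\frac{Y_s|\sigma|h^4}{m}\left[Y_h^2+y_0^2\left(1+\tfrac12L\right)\right], \tag{12}
$$

$$
0\ \ge\ R_h\ \ge-\kappa N_cT\,\frac{h^6}{12m^2}\left[Y_h^4+6y_0^2Y_h^2+6y_0^4(1+L)\right]. \tag{13}
$$

The proofs are in appendix A. The bounds remain valid where the Yukawa couplings become of order one, and where a messenger becomes light.

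At $s=w$ only $R_h$ is nonzero, so the messengers can only lower the Higgs potential there. The lower bound in (13) is attained asymptotically by a single messenger as $h,w\to0$.

For a light flavon we need a two-sided version of (10). If $BB^\dagger\ge\bar m^2>0$ for all $0\le s\le\Lambda$, then in this range

$$
\left|R_s-A_0\xi^3\right|\le A_1\xi^4,\qquad A_0=\tfrac16\,\partial_x^3V_F\big|_{h=0,\,s=w},\qquad A_1=\frac{\kappa N_c\,n\,Y_s^8}{48\,\bar m^4}. \tag{14}
$$

Equations (10) and (14) involve only $h=0$. They therefore also hold when singlet and doublet messengers are present together.

### 3.3 Messenger chains

The bounds improve if the messengers form separate chains. A chain of length $n$ has right-handed sites $0,\dots,n$ and

$$
(B\chi)_j=M_j\chi_j+g_js\,\chi_{j+1},\qquad j=0,\dots,n-1 .
$$

The Higgs couples the doublets to the zeroth sites of the chains through an arbitrary matrix. Each chain then enters $k_s$ only through $p=P_{00}=u/D_0$, where $D_0$ is the minimum of $u|\chi|^2+|B\chi|^2$ at fixed $\chi_0=1$. Minimizing site by site from the far end gives

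$$
D_n=u,\qquad D_j=u+\frac{|M_j|^2D_{j+1}}{D_{j+1}+|g_j|^2x}. \tag{15}
$$

By induction, no $D_j$ increases with $x$. Hence $k_s$ increases with $s$, and

$$
R_\times\ge0\qquad\text{for } s\ge w . \tag{16}
$$

Growing Yukawa couplings thus raise the effective Higgs quartic. This is the mechanism identified in [4], now established for arbitrary chains and all values of $h$.

Next consider uniform chains, with $M_j=M$ and $g_j=1$. The model of [4] is one such chain with $n=2$. For $w,s\le M$, appendix B shows that (10) and (11) hold with

$$
A=\frac{\kappa N_c}{15M^2}\ \text{ per chain},\qquad A'=\frac{\kappa N_cT}{8M^2}, \tag{17}
$$

for all lengths $n\ge2$, and that

$$
R_\times\ge-\kappa N_cT\,h^4\left[\frac{Y_h^2w^2}{4m^2}+\frac{|\sigma|}{m}\,y_0^2\left(1+\tfrac12L\right)\right]. \tag{18}
$$

The number of messengers has dropped out. The reason is that the interior of a uniform chain contributes only a quadratic polynomial in $x$, which the matching removes. A similar locality is familiar from deconstructed gauge theories [12].

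### 3.4 Instabilities

Consider Euclidean configurations that take values in $\mathcal D$ and approach the vacuum at infinity. Let $K$ and $W$ be the kinetic and potential parts of the action, and define

$$
S_*=\inf_{W<0}\ \frac{K^2}{4|W|}. \tag{19}
$$

Stationarity under rescaling gives $W=-K/2$ for a bounce. Its action therefore equals $K^2/(4|W|)$, and every bounce in $\mathcal D$ has action at least $S_*$.

Conversely, the bounce of least action minimizes this ratio among all configurations with $W<0$ [13, 14]. An upper bound on $S_*$ is thus an upper bound on the tunneling exponent, whatever stabilizes the potential outside $\mathcal D$.

A bounce with characteristic energy $E$ is harmless if its action exceeds about $4\log(E/H_0)$, where $H_0$ is the Hubble rate. This threshold runs from 385 at $E=1$ GeV to 487 at $E=10^{11}$ GeV.

**Lower bound on the action.** Let $\rho^2=h^2+\sigma^2$ and suppose that $V\ge-\lambda_*\rho^4/4$ in $\mathcal D$. We have $\int|\partial\rho|^2\le2K$, also when the phases of $H$ and $S$ vary. The sharp Sobolev inequality in four dimensions [15] states that

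$$
\int\rho^4\le\frac{3}{32\pi^2}\left(\int|\partial\rho|^2\right)^2
$$

for functions that vanish at infinity. It gives $-W\le3\lambda_*K^2/(32\pi^2)$, so

$$
S_*\ge\frac{8\pi^2}{3\lambda_*}. \tag{20}
$$

Sato and Takimoto obtained $24/\lambda_*$ under the same assumption [16]. The constant in (20) is optimal, since the Fubini bounce attains it.

In an FN model, (20) holds with

$$
\lambda_*=\max(\lambda_1,\lambda_2,\lambda_3)+\lambda_4 , \tag{21}
$$

where $L_\Lambda$ is the value of $L$ at $h=\Lambda$ and

$$
\begin{aligned}
\lambda_1&=\lambda_0+\frac{\kappa N_cT\Lambda^2}{3m^2}\left[Y_h^4+6y_0^2Y_h^2+6y_0^4(1+L_\Lambda)\right],\\
\lambda_2&=2A'(\Lambda+w)^2,\\
\lambda_3&=\frac{64A^2w^4}{\tilde\lambda_s}+4A(\Lambda+w)(\Lambda+3w),\\
\lambda_4&=\frac{4\kappa N_cT\,Y_s\Lambda}{3m}\left[Y_h^2+y_0^2\left(1+\tfrac12L_\Lambda\right)\right].
\end{aligned} \tag{22}
$$

In $\lambda_3$, the constant $A$ is summed over sectors before it is squared. To derive (21), we treat the four remainders in turn.

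1. The function $h^2(1+L)$ is nondecreasing. So (13) and the last term of (9) together are at least $-\lambda_1h^4/4$.
2. Since $|\xi|\le(\Lambda+w)|\sigma|$, (11) gives $R_m\ge-\lambda_2h^2\sigma^2/2$.
3. Put $q=(s+w)/|\sigma|$ and use $(s+w)^2=4w^2+\sigma(s+3w)$. Maximizing over $q$ in the last step,
$$
\frac{4A|\xi|^3-\tilde\lambda_s\xi^2}{\sigma^4}\le16Aw^2q-\tilde\lambda_sq^2+4A(s+w)(s+3w)\le\lambda_3 .
$$
4. The function $h(1+L/2)$ is nondecreasing and $h^3|\sigma|\le\rho^4/3$. So (12) gives $R_\times\ge-\lambda_4\rho^4/4$.

Adding these, $-4V\le\lambda_1h^4+2\lambda_2h^2\sigma^2+\lambda_3\sigma^4+\lambda_4\rho^4\le\lambda_*\rho^4$, as required.

If $\tilde\lambda_s\ge4(A+A')\Lambda^2$, the flavon quartic absorbs (10) and (11) completely, and we may set $\lambda_2=\lambda_3=0$. For uniform chains and $\Lambda\le M$, we may use (17), and (18) replaces $\lambda_4$ by

$$
\lambda_4=\kappa N_cT\left[\frac{Y_h^2w^2}{m^2}+\frac{4\Lambda}{3m}\,y_0^2\left(1+\tfrac12L_\Lambda\right)\right]. \tag{23}
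$$

Every correction to $\lambda_0$ is suppressed by a loop factor and by powers of the fields over $m$. Only the first term of $\lambda_3$ can be enhanced by a small scalar coupling. We now show that this enhancement reflects a real instability.

**A light flavon.** Take vanishing mixing and $A_0\ne0$. Near the vacuum, in the direction where $A_0\xi<0$,

$$
V\simeq\tfrac12m_\sigma^2\sigma^2-\tfrac13\delta\,|\sigma|^3,\qquad \delta=24|A_0|w^3 .
$$

The FN symmetry allows no independent counterterm for this cubic coupling. Once $w$ is fixed, the tree-level cubic is proportional to $m_\sigma^2/w$, while $\delta$ stays finite as $m_\sigma\to0$.

Using (14) in step 3 above, we may take

$$
\lambda_3=\frac{2\delta^2}{9m_\sigma^2}+4|A_0|(\Lambda+w)(\Lambda+3w)+4A_1(\Lambda+w)^4 . \tag{24}
$$

For an upper bound we use a trial configuration, in the spirit of [17]:

$$
h=0,\qquad \sigma=-\operatorname{sign}(A_0)\,\sigma_0\,e^{-r^2/2},\qquad \sigma_0=\frac{27m_\sigma^2}{4\delta}.
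$$

Its width is irrelevant because (19) is scale invariant. Define $\tau=\sigma_0/(2w)$ and $\nu=2w\sigma_0(1+\tau)A_1/|A_0|$. Let $m_\sigma$ be small enough that $\tau,\nu<1$ and the configuration lies in $\mathcal D$. Then $|\xi|/(2w|\sigma|)$ lies between $1-\tau$ and $1+\tau$, and (14) gives

$$
V\le\tfrac12m_\sigma^2\sigma^2(1+\tau)^2-\tfrac13\delta|\sigma|^3(1-\tau)^3(1-\nu).
$$

The Gaussian integrals are $K=\pi^2\sigma_0^2$, $\int\sigma^2=\pi^2\sigma_0^2$ and $\int|\sigma|^3=4\pi^2\sigma_0^3/9$. Hence $-W\ge\pi^2\sigma_0^2m_\sigma^2\,\Theta/2$, with $\Theta=2(1-\tau)^3(1-\nu)-(1+\tau)^2$. Whenever $\Theta>0$,

$$
S_*\le\frac{729\pi^2}{32\,\Theta}\,\frac{m_\sigma^2}{\delta^2}. \tag{25}
$$

As $m_\sigma\to0$ we have $\Theta\to1$, and (20), (24) and (25) combine to

$$
12\pi^2-o(1)\ \le\ \frac{\delta^2}{m_\sigma^2}\,S_*\ \le\ \frac{729\pi^2}{32}+o(1). \tag{26}
$$

The two constants are about 118 and 225. They enclose the known numerical value for a purely cubic potential, which is about 204 [18].

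Every FN model with $A_0\ne0$ therefore has a minimal flavon mass in the absence of mixing. This resembles the Linde-Weinberg bound on the Higgs mass [19]. It is not a naturalness condition, since it applies after $m_\sigma$ has been tuned.

### 3.5 Two examples

We take uniform chains, $\epsilon=0.2$, $Y_h\le1$, no mixing and $\lambda_0\le0.01$. The top quark forms a sector without messengers. For lengths $n\ge2$ we may use $y_0=\epsilon^2$, because $p\le\epsilon^{2n}$ at $u=0$ and $s=w$.

The first example is the model of [4], on the full square $\Lambda=M$. The eigenvalues of $BB^\dagger$ are $M^2+s^2\pm Ms$, so $m^2=0.84M^2$ and $\bar m^2=0.75M^2$. Equations (14) and (B.4) give

$$
A_0\simeq\frac{6.9\times10^{-5}}{M^2},\qquad A_1\simeq\frac{1.41\times10^{-3}}{M^4},\qquad \delta=(6.59\pm0.02)\times10^{-5}\,w . \tag{27}
$$

The quoted error bounds the truncation of the series.

In the second example, each of the eight light charged fermions has a chain of arbitrary length $n\ge2$. The Higgs couplings within each sector are arbitrary complex matrices of norm at most one. We may use $m=M-w$, and we take $\Lambda$ equal to the messenger mass $M/\sqrt2$.

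Inserting these values into (17) and (22)–(24), and rounding upwards, gives:

| | Bottom quark only | All light charged fermions |
|---|---|---|
| Chains, counted with color | 3 | 18 |
| $\Lambda$ | $M$ | $M/\sqrt2$ |
| $\lambda_1-\lambda_0$ | 0.0077 | 0.030 |
| $\lambda_2$ | 0.0069 | 0.024 |
| $\lambda_3$ | $0.0123+9.8\times10^{-10}\,w^2/m_\sigma^2$ | $0.0361+1.19\times10^{-5}\,w^2/m_\sigma^2$ |
| $\lambda_4$ | 0.0011 | 0.0081 |

For $\lambda_3$, the first example uses (24) and the second uses (22).

In the model with all flavors, $m_\sigma\ge0.04\,w$ implies $\lambda_*<0.052$ and hence $S_*>500$. No bounce in $\mathcal D$ then endangers the vacuum, however many messengers there are.

For the model of [4] we obtain both directions:

$$
\begin{aligned}
m_\sigma\ge1.6\times10^{-4}\,w\quad&\Longrightarrow\quad S_*>500,\\
m_\sigma\le0.8\times10^{-4}\,w\quad&\Longrightarrow\quad S_*<340 .
\end{aligned} \tag{28}
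$$

The first line again follows from $\lambda_*<0.052$. The second follows from (25) with $\tau<3.4\times10^{-4}$ and $\nu<1.2\times10^{-3}$, so that $\Theta>0.99$.

The caption of figure 4 in [4] specifies $m_\sigma=2$ TeV, $w=10^5$ TeV and no mixing. This point is presented there as having no instability below the FN scale, but (25) gives

$$
S_*<21 .
$$

The vacuum decays rapidly towards smaller $s$. The trial bubble has $|\sigma|<10^{-4}w$ and a radius of order $1/m_\sigma\gg1/M$, so it lies well inside the domain of the effective theory.

The responsible operators, $s^6$ and $s^8$, are computed in [4] and regarded as unimportant because their coefficients are small. They compete, however, with $\lambda_s=2\times10^{-10}$. Flavor constraints do not remove such points: (28) depends only on $m_\sigma/w$, whereas flavon exchange decouples as $1/(m_\sigma w)^2$.

The one-loop value of $\delta$ in this model involves a partial cancellation, so higher orders could shift the numbers in (28) appreciably. Bringing the bound at the benchmark point up to 400 would require $\delta$ to be smaller by more than a factor of four.

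## 4 Conclusion

We have bounded the one-loop messenger potential of FN models for arbitrary charges, couplings and field values. Equations (20)–(22) turn this into a sufficient condition for a long lifetime that covers every tunneling path in a given field range. For chains, growing Yukawa couplings raise the Higgs quartic, as argued in [4]. For uniform chains, the condition does not depend on the number of messengers.

The statement that FN models are no less stable than the SM needs two corrections. The messengers always lower the Higgs potential at the physical flavon VEV, although by a bounded amount. More importantly, they induce a cubic flavon coupling that makes the vacuum short-lived if the flavon is too light. In the model of [4], we have located the critical mass within a factor of two at one loop.

The two-field bounds do not cover sectors that contain singlet and doublet messengers together, but the instability of a light flavon applies to them as well. Two-loop matching and field-dependent kinetic terms remain to be included.

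## A Derivation of the bounds

### A.1 The flavon potential

Continue $Z$ to complex $s$ as the polynomial $\det[u+(B_0+sB_1)(B_0^\dagger+sB_1^\dagger)]$. Suppose that it vanishes at $s=w+t$. Taking the expectation value in a unit null vector $\chi$ gives

$$
u+|B(w)^\dagger\chi|^2+2t\operatorname{Re}\langle B(w)^\dagger\chi,B_1^\dagger\chi\rangle+t^2|B_1^\dagger\chi|^2=0 .
$$

This quadratic has real coefficients and is positive for real $t$. Its roots are therefore complex conjugates, and their product gives $|t|^2\ge(u+m^2)/Y_s^2$.

The zeros of $Z$ come in pairs $\pm s_j$. As a polynomial in $x$, it thus has at most $n$ zeros $x_j=s_j^2$, and

$$
|w^2-x_j|=|w-s_j|\,|w+s_j|\ge\frac{u+m^2}{Y_s^2}. \tag{A.1}
$$

We also need a standard type of estimate for Weierstrass factors,

$$
F(z)\equiv\log|1+z|-\operatorname{Re}\left(z-\tfrac12z^2\right)\le\tfrac34|z|^3 . \tag{A.2}
$$

To verify it, put $r=|z|$ and $t=2\operatorname{Re}z+r^2$, so that $F=\frac12[\log(1+t)-t]+\frac14(t-r^2)^2$. There are three cases.

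- For $r\ge4/3$, use $F\le(\operatorname{Re}z)^2\le r^2$.
- For $\operatorname{Re}z\ge0$, use $F=\operatorname{Re}\int_0^1dv\,v^2z^3/(1+vz)\le r^3/3$.
- Otherwise $t<r^2<2r$. Then $\log(1+t)\le t-t^2/2+t^3/3$ gives $F\le t^3/6-tr^2/2+r^4/4\le r^3/3+r^4/4\le2r^3/3$.

Now $(1-\mathcal T_2)\log Z=\sum_jF\big(\xi/(w^2-x_j)\big)$. Equations (A.1) and (A.2), together with $\int_0^\infty u\,du/(u+m^2)^3=1/(2m^2)$, prove (10).

The argument for (A.1) applies around any $s\le\Lambda$, with $\bar m$ in place of $m$. It gives $|\partial_x^4\log Z|\le6nY_s^8/(u+\bar m^2)^4$. Since $\int_0^\infty u\,du/(u+\bar m^2)^4=1/(6\bar m^4)$, Taylor's theorem proves (14).

### A.2 The portal term

Let $a=\sqrt{u+m^2/2}$, $b=u/a$ and

$$
\mathcal H(s)=\begin{pmatrix}a&B^\dagger\\ B&-b\end{pmatrix}.
$$

Block inversion gives

$$
\mathcal H^{-1}=\operatorname{diag}(1/a,\,0)-C^\dagger(b+BB^\dagger/a)^{-1}C,\qquad C=(-B/a,\ 1).
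$$

The upper left block of $\mathcal H^{-1}$ is therefore $P/a$, and $\mathcal H^{-1}\le1/a$ for every real $s$.

At $s=0$ and $s=w$ we also have $\|\mathcal H^{-1}\|\le1/a$. Indeed, the eigenvalues $e$ of $\mathcal H$ are $a$ and the solutions of $(e-a)(e+b)=\mu^2$, where $\mu\ge m$ is a singular value of $B$. The left-hand side is convex and equals $m^2$ at $e=-a$ and zero at $e=a$. Hence $|e|\ge a$.

Now order the basis by charge parity:

$$
\mathcal H=\begin{pmatrix}\mathcal H_e&sE\\ sE^\dagger&\mathcal H_o\end{pmatrix},\qquad \|E\|\le Y_s .
$$

The even block of the inverse is $G(x)=(\mathcal H_e-xJ)^{-1}$, where $J=E\mathcal H_o^{-1}E^\dagger$ is Hermitian and $\|J\|\le Y_s^2/a$. With $G_0=G(w^2)$, the resolvent identity gives

$$
G(x)-G_0-\xi\,G_0JG_0=\xi^2\,G_0J\,G(x)\,JG_0\ \le\ \frac{\xi^2Y_s^4}{a^5}.
$$

Only the one-sided bound $G(x)\le1/a$ was used at the point $x$. The odd block is treated in the same way. Each row of $Y$ has definite parity, so

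$$
(1-\mathcal T_1)\operatorname{tr}k_s\le\frac{T\,Y_s^4\,\xi^2}{(u+m^2/2)^2}.
$$

Integration over $u$ proves (11).

### A.3 The Higgs self-interaction

Put $\alpha=h^2y_0^2/u$ and $\beta=h^2Y_h^2/(u+m^2)$. With $c=y_0^2h^2$, we will use

$$
\int_0^\infty\frac{du}{(u+c)(u+m^2)}\le\frac{1+L}{m^2},\qquad \int_0^\infty\frac{du}{(u+c)\sqrt{u+m^2}}\le\frac{2+L}{m}. \tag{A.3}
$$

Both are equalities at $c=m^2$, and the integrals decrease with $c$. For $c<m^2$, the difference $1/(u+c)-1/(u+m^2)$ integrates to $L$, and the remaining factor is largest at $u=0$.

For $R_h$, write $h^2k_w/u=X+\Delta$ with $X=h^2yy^\dagger/u$. By (6), we have $\Delta\ge0$, $\|\Delta\|\le\beta$ and $\operatorname{tr}\Delta\le h^2T/(u+m^2)$. Since $\psi'(a)=a^2/(1+a)$,

$$
0\le\int_0^1dt\,\operatorname{tr}\left[\psi'(X+t\Delta)\,\Delta\right]\le\frac{h^2T}{u+m^2}\left[\frac{\alpha^2}{1+\alpha}+\alpha\beta+\frac{\beta^2}{3}\right].
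$$

The middle expression is the difference of traces in $R_h$. Integrating with (A.3) proves (13).

For $R_\times$ we first show that

$$
\|P(s)-P(w)\|\le\eta\equiv\frac{Y_s|\sigma|}{\sqrt{u+m^2}}, \tag{A.4}
$$

by the usual argument for perturbed subspaces [20]. The matrix $P(s)$ is the upper left block of the orthogonal projector $Q_s$ onto the kernel of $\hat B(s)=(B(s),\sqrt u\,\mathbb 1)$. For a unit vector $\chi$ in this kernel,

$$
\sqrt{u+m^2}\,|(1-Q_w)\chi|\le|\hat B(w)\chi|\le Y_s|\sigma| .
$$

Projectors of equal rank obey $\|Q_s-Q_w\|=\|(1-Q_w)Q_s\|$, which gives (A.4).

It follows that $k_w-k_s\le\eta\,YY^\dagger$. Convexity of $\operatorname{tr}\phi$, with $\phi'(a)=a/(1+a)$, then gives

$$
\operatorname{tr}\phi\!\left(\frac{h^2k_w}{u}\right)-\operatorname{tr}\phi\!\left(\frac{h^2k_s}{u}\right)\le\frac{h^2}{u}\operatorname{tr}\left[\phi'\!\left(\frac{h^2k_w}{u}\right)(k_w-k_s)\right]\le\frac{h^2T}{u}\,\eta\left[\frac{\alpha}{1+\alpha}+\beta\right]. \tag{A.5}
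$$

Integrating with (A.3) proves (12).

## B Uniform chains

We set $M=1$ and take $0\le x<1$. The endpoint $x=1$ follows by continuity.

The matrix $BB^\dagger$ is tridiagonal, with diagonal entries $1+x$ and off-diagonal entries $\sqrt x$. Its eigenvalues are

$$
\mu_j^2=\left|1+\sqrt x\,e^{i\theta_j}\right|^2,\qquad \theta_j=\frac{j\pi}{n+1},\qquad j=1,\dots,n .
$$

The squared first components of its eigenvectors are $\omega_j=2\sin^2\theta_j/(n+1)$. For an even function $F(\theta)=\sum_kF_ke^{ik\theta}$, summing over roots of unity gives

$$
\sum_{j=1}^nF(\theta_j)=(n+1)\Big[F_0+2{\sum_l}'F_{2l}\Big]-\frac{F(0)+F(\pi)}{2}. \tag{B.1}
$$

Primed sums run over the positive multiples $l$ of $n+1$.

**The flavon potential.** Up to a quadratic polynomial in $x$, we have $V_F(0,s)=-\kappa N_cU_n/4$ with $U_n=\sum_j\mu_j^4\log\mu_j^2$. Apply (B.1) to $F=|1+\zeta|^4\log|1+\zeta|^2$, where $\zeta=\sqrt x\,e^{i\theta}$.

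The coefficient $F_0=4x+3x^2$ is a quadratic polynomial. For $k\ge3$,

$$
F_k=x^{k/2}\left(c_k+2c_{k+1}x+c_{k+2}x^2\right),\qquad c_k=\frac{2(-1)^{k+1}}{k(k-1)(k-2)},
$$

where $c_k$ are the Taylor coefficients of $(1+\zeta)^2\log(1+\zeta)$. In the last term of (B.1), the coefficient of $x^j$ is $48(2j-5)!/(2j)!$ for $j\ge3$. Differentiating three times,

$$
U_n'''=\sum_{j\ge3}\frac{6x^{j-3}}{(2j-1)(2j-3)}+(n+1){\sum_l}'\left[\frac{6l}{4l^2-1}(1-x)x^{l-2}-\frac{l-2}{2l-1}(1-x)^2x^{l-3}\right]. \tag{B.2}
$$

Let $n\ge2$ and $\Sigma=1+x+\dots+x^n$. The three contributions are bounded as follows.

- The first sum increases from $2/5$ at $x=0$ to $1$ at $x=1$.
- Since $6l(n+1)/(4l^2-1)\le54/35$, the positive primed terms add up to at most $\frac{54}{35}x^{n-1}/\Sigma\le\frac{18}{35}$.
- The negative primed terms have total modulus at most $(n+1)x^{n-2}/(2\Sigma)\le\frac{n+1}{2(n-1)}\le\frac32$.

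Hence

$$
|U_n'''|\le\tfrac85 , \tag{B.3}
$$

and Taylor's theorem gives the value of $A$ in (17).

For $n=2$, (B.2) becomes

$$
U_2'''=-\frac15+\frac{102}{35}x-\frac{43}{21}x^2+\dots, \tag{B.4}
$$

and all further coefficients have modulus below 3.1. Thus $U_2'''(0.04)=-0.08670\pm0.00022$. Inserting this into $A_0=-\kappa N_cU_2'''/24$ gives (27). The first two terms of (B.4) reproduce the coefficients $\lambda_{(0,6)}=-1/480$ and $\lambda_{(0,8)}=17/2240$ of [4].

**The portal term.** We have $p=1-\sum_j\omega_j/(u+\mu_j^2)$. Up to an $x$-independent constant, $\int du\,p$ therefore equals $\Omega_n=\sum_j\omega_j\log\mu_j^2$.

Apply (B.1) to $F=(1-\cos2\theta)\log|1+\zeta|^2$, for which

$$
F_0=\frac x2,\qquad F_{2l}=\frac{x^{l-1}}{4(l-1)}-\frac{x^l}{2l}+\frac{x^{l+1}}{4(l+1)}\quad(l\ge2).
$$

The result is

$$
\Omega_n'=\frac12+\frac{x^{n-1}(1-x)}{2\Sigma},\qquad \Omega_n''\le\frac{(n-1)x^{n-2}}{2\Sigma}\le\frac12 .
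$$

Hence $(1-\mathcal T_1)\Omega_n\le\xi^2/4$, which gives $A'$ in (17). For $n=2$, the expansion of $\Omega_2/8$ reproduces the coefficients $1/16$, $1/32$, $-1/24$ and $1/64$ listed in [4].

**The mixed term.** By (16) we only need $s<w$. The recursion (15) and $D_1\ge u$ give

$$
p(x)-p(0)=\frac{ux}{(u+1)\left[u(D_1+x)+D_1\right]}\le\frac{x}{(u+1)^2}.
$$

Since $p$ increases with $x$, we may replace $\eta$ in (A.5) by the smaller of $\eta$ and $w^2/(u+1)^2$. We use the former in the term containing $\alpha$ and the latter in the term containing $\beta$. Because $m\le1$,

$$
\int_0^\infty\frac{du}{(u+1)^2(u+m^2)}\le\frac1{2m^2},
$$

and (18) follows.
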